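\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcounter{para}[subsection]
\renewcommand{\thepara}{\thesubsection.\arabic{para}}
\newcommand{\para}{\par\bigskip\refstepcounter{para}{\bf\thepara}\hspace{0.2em}--- }

\def\CC{{\mathbb C}}\def\RR{{\mathbb R}}\def\HH{{\mathbb H}}
\def\FF{{\mathbb F}}\def\NN{{\mathbb N}}
\def\SL{{\rm SL}}\def\GL{{\rm GL}}\def\SO{{\rm SO}}\def\Sp{{\rm Sp}}
\def\Spin{{\rm Spin}}\def\LR{{\rm LR}}\def\Ad{{\rm Ad}}\def\Nm{{\rm N}}
\def\cS{{\mathcal S}}\def\cN{{\mathcal N}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.}}{\par\medskip}

\begin{document}
\title{The multiplication rule for symmetric varieties of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=G/K$ be a complex symmetric variety. Its coordinate ring is a sum of
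pairwise non-isomorphic irreducible $G$-modules. When the restricted root system
has type A, Bravi and Gandini, following Graham and Hunziker, conjectured that the
Littlewood-Richardson rule decides which summands occur in the product of two of
them. We prove this conjecture. As consequences, we obtain the products of
invariant ideals on symmetric and skew-symmetric matrices, and the support of a
product of zonal polynomials. For an arbitrary symmetric variety, we determine the
products for all triples of weights outside a neighbourhood of bounded width of the
boundary of the Horn cone.
\end{abstract}

\section{Introduction}

\subsection{The multiplication conjecture}

Let $G$ be a simply connected semisimple complex group, $\theta$ an involution of
$G$, and $K=G^\theta$. The coordinate ring of $X=G/K$ decomposes as
$$\CC[X]=\bigoplus_{\lambda\in\Lambda^+}E(\lambda),$$
where $E(\lambda)$ is isomorphic to the irreducible module $V_G(\lambda)$, and
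$\Lambda^+$ is the set of dominant weights of the restricted root system $\Phi_X$.
Write $E(\lambda)\cdot E(\mu)$ for the span of the products of an element of
$E(\lambda)$ and an element of $E(\mu)$. Let $H$ be the simply connected group with
root system $\{\gamma\in\Phi_X\mid 2\gamma\notin\Phi_X\}$. Its dominant weights are
also the elements of $\Lambda^+$.

\bigskip\noindent{\it The multiplication conjecture.}
If $\Phi_X$ is of type A, then $E(\nu)$ is contained in $E(\lambda)\cdot E(\mu)$
if and only if $V_H(\nu)$ occurs in $V_H(\lambda)\otimes V_H(\mu)$.
\bigskip

This is the conjecture of P.~Bravi and J.~Gandini in \cite[Section~3.1]{BG},
written with the simply connected root datum that they also discuss there.
W.~Graham and M.~Hunziker had raised it for rings of polynomials on Hermitian
symmetric spaces \cite{GH}. Both papers show that it would follow from Stanley's
positivity conjecture on Jack polynomials \cite[Conjecture~8.3]{St}. As far as we
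know the latter is open; see \cite{Mi} for recent work.

The multiplication conjecture was known when $X$ is a group, and in rank one by
Stanley's Pieri rule. Further families of triples, with Littlewood-Richardson
coefficient one, are covered by the product formulas of \cite{Na,MW,AM}.

\subsection{Two theorems}

\begin{theo}\label{th:A}
Suppose that all irreducible components of $\Phi_X$ are of type A, and let
$\lambda,\mu,\nu\in\Lambda^+$.

Then $E(\nu)\subset E(\lambda)\cdot E(\mu)$ if and only if
$V_H(\nu)\subset V_H(\lambda)\otimes V_H(\mu)$.
\end{theo}

In other types this statement fails, and the answer does not even depend on
$\Phi_X$ alone (Section~\ref{sec:B2}). Our second theorem confines the
irregularities to the vicinity of the boundary of a cone.

Let $\lambda^*$ denote the highest weight of the dual of $V_G(\lambda)$. For a
triple $\tau=(\lambda_1,\lambda_2,\lambda_3)$, put
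$|\tau|=\lambda_1+\lambda_2+\lambda_3$. Let $\LR(G)$ be the semigroup of triples of
dominant weights such that
$V_G(\lambda_1)\otimes V_G(\lambda_2)\otimes V_G(\lambda_3)$ has a non-zero
invariant, and define $\LR(H)$ likewise. Let $Q_X$ be the lattice spanned by
$\Phi_X$. We compare the two sets
\begin{align*}
\cS&=\{\tau\in(\Lambda^+)^3\mid E(\lambda_3^*)\subset E(\lambda_1)\cdot E(\lambda_2)\},\\
\Sigma&=\{\tau\in(\Lambda^+)^3\mid |\tau|\in Q_X\text{ and }n\tau\in\LR(H)\text{ for some }n>0\}.
\end{align*}
The cone spanned by $\LR(H)$ is the {\it Horn cone} of $H$. Thus $\Sigma$ is the set
of points of a lattice in this cone. For a weight $\chi$ of $G$, set
$\Nm(\chi)=\chi-\theta\chi$, the maximal torus and the Borel subgroup being chosen as
in Section~\ref{sec:setting}.

\begin{theo}\label{th:B}
Let $X=G/K$ be any symmetric variety as above.
\begin{enumerate}
\item If $(\chi_1,\chi_2,\chi_3)\in\LR(G)$, then
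$(\Nm(\chi_1),\Nm(\chi_2),\Nm(\chi_3))\in\cS$.
\item There exists $\tau_0\in\cS$ such that $\tau_0+\Sigma\subset\cS\subset\Sigma$.
\end{enumerate}
\end{theo}

In particular, $\Sigma\setminus\cS$ stays at bounded distance from the boundary of the
Horn cone.

\subsection{About proofs}

Our argument resembles in outline the one by which Montagard, Pasquier and Ressayre reproved and extended
the PRV theorem \cite{MPR}. They use semistability to produce a section of an
unspecified power of a line bundle, and they return to the given weight by extracting
a root. No explicit decomposition is needed.

In \cite{MPR}, the root has to be regular along the boundary of an orbit, and this
comes from normality. Here we need an invariant section on a product of three flag
varieties whose mean value over the real points is not zero. So the property to be
kept is a constant sign. Semistability gives a non-negative section of some power.
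In type A, the saturation theorem of Knutson and Tao \cite{KT} lets us choose this
section as the square of the real determinant of a matrix over $\RR$, $\CC$ or $\HH$.
The required root is then polynomial and still non-negative.

Averaging the square of a real function is the device by which B\"urgisser, Christandl
and Ikenmeyer proved Weintraub's conjecture on plethysms \cite{BCI}. Our determinants
are those of Schofield, in the Schubert calculus form given by Belkale \cite{Be}.

\subsection{Link with a saturation problem}

Both theorems rest on the following asymptotic statement.

\begin{prop}\label{prop:asymp}
For $\tau\in(\Lambda^+)^3$, the following are equivalent:
\begin{enumerate}
\item some positive multiple of $\tau$ belongs to $\cS$;
\item some positive multiple of $\tau$ belongs to $\LR(G)$;
\item some positive multiple of $\tau$ belongs to $\LR(H)$.
\end{enumerate}
\end{prop}

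The equivalence of the last two conditions is known, by work of O'Shea-Sjamaar
\cite{OS}, Evens-Lu \cite{EL} and Kapovich-Leeb-Millson \cite{KLM}. The proposition
turns the description of $\cS$ into a saturation problem. The usual arguments for such
problems do not apply directly, because we do not know that $\cS$ is stable under
addition. We work instead with a semigroup contained in $\cS$, defined by
non-negative sections. In type A it is all of $\Sigma$, and in general it contains a
translate of $\Sigma$.

\section{Symmetric varieties of type A}

The type of $\Phi_X$ is arbitrary in this section, except in
Theorem~\ref{th:pos} and from Paragraph~\ref{par:nec} on.

\subsection{Setting}\label{sec:setting}

Let $G_0$ be a real form of $G$ having $\theta$ as Cartan involution. It is connected
and Zariski dense in $G$. Write $\mathfrak g_0=\mathfrak k_0\oplus\mathfrak p_0$ and
$G_0=K_0A_0N_0$ for the Cartan and Iwasawa decompositions. Let $M_0$ be the
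centralizer of $A_0$ in $K_0$, and $P_0=M_0A_0N_0$. Let $U$ be the compact form of $G$
with Lie algebra $\mathfrak k_0\oplus i\mathfrak p_0$. Every $G$-module is given a
$U$-invariant Hermitian product.

The Zariski closures of $A_0$ and $P_0$ are a torus $A$ and a parabolic subgroup $P$.
Choose a maximal torus and a Borel subgroup with $A\subset T\subset B\subset P$; the
torus $T$ is $\theta$-stable. Then $\Phi_X$ is the set of non-zero $\Nm(\alpha)$,
for $\alpha$ a root of $G$. We use these classical facts (see
\cite[Chapter~V, Theorem~4.1]{He} and \cite[Section~3]{BG}).
\begin{itemize}
\item The image $\Lambda$ of the weight lattice of $G$ under $\Nm$ is the weight
lattice of $\Phi_X$. The set $\Lambda^+$ consists of the elements of $\Lambda$ that
are dominant for $G$.
\item If $\lambda\in\Lambda^+$ and $v_\lambda\in V_G(\lambda)$ is a highest weight
vector, then $M_0N_0$ fixes $v_\lambda$. The space $V_G(\lambda)^K$ is the line
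spanned by $e_\lambda=\int_{K_0}kv_\lambda\,dk$.
\end{itemize}
An element of $\Lambda$ is determined by its restriction to $A_0$, where it takes
positive values. By the Killing form we also regard it as an element of
$\mathfrak a_0$.

\subsection{Invariant sections and real points}

For $\tau\in(\Lambda^+)^3$, let $I(\tau)$ be the space of regular functions $s$ on
$G^3$ such that
\begin{equation}\label{eq:I}
s(gg_1p_1,gg_2p_2,gg_3p_3)=\lambda_1(a_1)\lambda_2(a_2)\lambda_3(a_3)\,s(g_1,g_2,g_3)
\end{equation}
for all $g,g_i\in G_0$ and $p_i=m_ia_in_i\in P_0$. By Zariski density, such a function
is invariant under $G$ on the left and has weight $\tau$ under $B^3$ on the right. So
it is an invariant section of a line bundle on $(G/B)^3$. By the Borel-Weil theorem,
the formula
$$s(g_1,g_2,g_3)=\ell(g_1v_{\lambda_1}\otimes g_2v_{\lambda_2}\otimes g_3v_{\lambda_3})$$
identifies $I(\tau)$ with the space of $G$-invariant linear forms $\ell$ on
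$$V(\tau)=V_G(\lambda_1)\otimes V_G(\lambda_2)\otimes V_G(\lambda_3).$$

The next lemma is standard; compare \cite{Ru}.

\begin{lemma}\label{lem:period}
A triple $\tau$ lies in $\cS$ if and only if $\int_{K_0^3}s\neq0$ for some
$s\in I(\tau)$. In this case $|\tau|\in Q_X$.
\end{lemma}

\begin{proof}
The set $U/K_0$ is Zariski dense in $X$. The spaces $E(\lambda)$ are mutually
orthogonal in $L^2(U/K_0)$, and complex conjugation exchanges $E(\lambda)$ and
$E(\lambda^*)$. Hence $\tau\in\cS$ if and only if $\int_{U/K_0}f_1f_2f_3\neq0$ for some
$f_i\in E(\lambda_i)$ or, equivalently, for some $f_i\in E(\lambda_i^*)$.

The elements of $E(\lambda^*)$ are the functions $gK\mapsto\xi(ge_\lambda)$ with
$\xi\in V_G(\lambda)^*$. Put $e=e_{\lambda_1}\otimes e_{\lambda_2}\otimes e_{\lambda_3}$.
The condition becomes $\int_U ue\,du\neq0$, that is, $\ell(e)\neq0$ for some invariant
form $\ell$. Since $\ell(e)=\int_{K_0^3}s$, the first assertion follows.

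Let $a\in A$ satisfy $\gamma(a)=1$ for all $\gamma\in\Phi_X$. As
$\Nm(\alpha)(a)=\alpha(a^2)$, the element $a^2$ is central. So $a$ has finite order and
lies in $U$. For $k\in K$ we have $\theta(aka^{-1})=a^{-1}ka=aka^{-1}$. Thus $a$
normalizes $K_0=K\cap U$, and $ae_\lambda=\lambda(a)e_\lambda$. If $\ell(e)\neq0$, the
character $|\tau|$ is therefore trivial on all such $a$. This means that
$|\tau|\in Q_X$.
\end{proof}

We say that $\tau$ is {\it positive} if $I(\tau)$ contains a non-zero function which
is real and non-negative on $G_0^3$. This property is stable under permutation of the
three weights.

\begin{lemma}\label{lem:pos}
Let $\tau\in(\Lambda^+)^3$ and $\lambda\in\Lambda^+$.
\begin{enumerate}
\item If $\tau$ is positive, then $\tau\in\cS$.
\item A sum of positive triples is positive.
\item If $I(\tau)\neq0$, then $2\tau$ is positive.
\item The triple $(\lambda,\lambda^*,0)$ is positive.
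\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero $s\in I(\tau)$ does not vanish identically on $G_0^3$. By \eqref{eq:I} and
the Iwasawa decomposition, it does not vanish identically on $K_0^3$. If it is
non-negative, its integral is positive, and Lemma~\ref{lem:period} gives the first
assertion. For the second, multiply the functions.

For $s\in I(\tau)$, let $\bar s$ be the regular function that agrees with the complex
conjugate of $s$ on $G_0^3$. The characters in \eqref{eq:I} are real, so
$s\bar s\in I(2\tau)$. This proves the third assertion.

Finally, let $s(g_1,g_2)=\langle g_1v_\lambda,g_2v_{\lambda^*}\rangle$ be given by the
invariant pairing. Choose $w\in K_0$ normalizing $A_0$ such that $P_0wP_0$ is the open
dense Bruhat cell of $G_0$. When $g_1^{-1}g_2$ lies in this cell, \eqref{eq:I} shows
that $s(g_1,g_2)$ is a positive multiple of $s(1,w)$. Hence $s(1,w)\neq0$, and
$s/s(1,w)$ is non-negative on $G_0^2$.
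\end{proof}

\subsection{The statement}

We prove Theorem~\ref{th:A} in a stronger form.

\begin{theo}\label{th:pos}
Suppose that all irreducible components of $\Phi_X$ are of type A. For
$\tau\in(\Lambda^+)^3$, the following are equivalent:
\begin{enumerate}
\item $\tau$ is positive;
\item $\tau\in\cS$;
\item $\tau\in\LR(H)$.
\end{enumerate}
\end{theo}

\subsection{A result of Geometric Invariant Theory}

The following lemma says that semistability can be tested on real points. It is a
special case of the results of \cite{OS}, and we include its short proof.

\begin{lemma}\label{lem:git}
Let $\tau\in(\Lambda^+)^3$. Then $I(n\tau)\neq0$ for some $n>0$ if and only if there
exist $k_1,k_2,k_3\in K_0$ with
\begin{equation}\label{eq:tri}
\Ad(k_1)\lambda_1+\Ad(k_2)\lambda_2+\Ad(k_3)\lambda_3=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in V(n\tau)$ be the tensor product of unit highest weight vectors, and let
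$\kappa$ be the Killing form. For $k=(k_1,k_2,k_3)\in K_0^3$ and
$\xi\in\mathfrak g_0$, acting diagonally, we have
\begin{equation}\label{eq:moment}
(\xi kv,kv)=n\,\kappa\Big(\sum_i\Ad(k_i)\lambda_i,\ \xi\Big).
\end{equation}
Indeed, it suffices to treat one factor with $k_i=1$. Both sides then agree on
$\mathfrak a_0$ and vanish on $\mathfrak m_0$, $\mathfrak n_0$ and
$\theta\mathfrak n_0$.

Assume \eqref{eq:tri} and take $n=1$ in \eqref{eq:moment}. By the Kempf-Ness theorem
\cite{KN}, the orbit $Gkv$ is closed. So some invariant homogeneous polynomial $F$, of
degree $m>0$, is non-zero at $kv$. The function $g\mapsto F(gv)$ on $G^3$ is a non-zero
element of $I(m\tau)$.

Conversely, let $\ell$ be a non-zero invariant form on $V(n\tau)$. The set
$C=\RR_{\geq0}\,K_0^3\,v$ is closed and stable under $G_0^3$. It contains a point $x$
with $\ell(x)\neq0$. The set $\{y\in C\mid\ell(y)=\ell(x)\}$ is closed, is stable under
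the diagonal $G_0$, and avoids $0$. Let $rkv$ be a point of minimal norm in it.
Differentiating $\|\exp(t\xi)kv\|^2$ at $t=0$ shows that \eqref{eq:moment} vanishes
for all $\xi\in\mathfrak p_0$. Since $\kappa$ is definite on $\mathfrak p_0$, this is
\eqref{eq:tri}.
\end{proof}

\subsection{The transfer and saturation theorems}

Let $\mathfrak a_0^+$ be the closed dominant chamber.

\begin{theo}[Kapovich-Leeb-Millson \cite{KLM}]\label{th:KLM}
The set of triples in $(\mathfrak a_0^+)^3$ for which \eqref{eq:tri} has a solution
depends only on the action of the Weyl group of $\Phi_X$ on $\mathfrak a_0$.
\end{theo}

\begin{theo}[Knutson-Tao \cite{KT}]\label{th:KT}
Let $\tau$ be a triple of dominant weights of $\SL_n$ such that $|\tau|$ lies in the
root lattice. If a positive multiple of $\tau$ belongs to $\LR(\SL_n)$, so does $\tau$.
\end{theo}

\subsection{Proof of Theorem~\ref{th:pos}}

\para
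We begin with the {\bf asymptotic version}.

\begin{proof}[Proof of Proposition~\ref{prop:asymp}]
If $n\tau\in\cS$, then $I(n\tau)\neq0$ by Lemma~\ref{lem:period}. If $I(n\tau)\neq0$,
then $2n\tau\in\cS$ by Lemma~\ref{lem:pos}. So the first two conditions are equivalent.

By Lemma~\ref{lem:git}, the second condition means that \eqref{eq:tri} is solvable for
$G_0$. Apply the same lemma to the split real form of $H$ and to the triple $2\tau$.
It shows that the third condition means that \eqref{eq:tri} is solvable for this split
form. The two real groups have the same restricted Weyl group, and
Theorem~\ref{th:KLM} concludes.
\end{proof}

\para\label{par:nec}
Suppose from now on that $\Phi_X$ is of type A. Then $H$ is a product of special linear
groups, with root lattice $Q_X$. Positive triples lie in $\cS$ by
Lemma~\ref{lem:pos}. Moreover $\cS\subset\LR(H)$ by Lemma~\ref{lem:period},
Proposition~\ref{prop:asymp} and Theorem~\ref{th:KT}.

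It remains to show that every $\tau\in\LR(H)$ is positive. Since $G$ is simply
connected, $(G,\theta)$ is a product of irreducible pairs, and we may treat each factor
separately. Those with $\theta\neq1$ are listed below \cite[Table~1]{BG}.
$$\begin{array}{c|c|c}
X&G_0&H\\ \hline
\SL_n/\SO_n&\SL_n(\RR)&\SL_n\\
(\SL_n\times\SL_n)/\SL_n&\SL_n(\CC)&\SL_n\\
\SL_{2n}/\Sp_{2n}&\SL_n(\HH)&\SL_n\\
\Spin_m/\Spin_{m-1}&\Spin(m-1,1)&\SL_2\\
E_6/F_4&E_{6(-26)}&\SL_3
\end{array}$$

\para
In the first three cases $G_0=\SL_n(\FF)$, with $\FF=\RR$, $\CC$ or $\HH$. The group
$P_0$ consists of the upper triangular matrices, and $A_0$ of the positive diagonal
ones. The elements of $\Phi_X$ are the characters $(a_i/a_j)^2$. So a partition $\pi$
with at most $n$ parts, viewed as a weight of $H$, enters \eqref{eq:I} as the character
\begin{equation}\label{eq:char}
p\longmapsto\prod_{j=1}^n|p_{jj}|^{2\pi_j}
\end{equation}
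of $P_0$.

Represent a non-zero $\tau\in\LR(\SL_n)$ by partitions $\pi^1,\pi^2,\pi^3$. Their sizes
add up to $nk$ for an integer $k>0$. Let $g=(g_1,g_2,g_3)$ be a triple of $n\times n$
matrices and $h=(h_1,h_2,h_3)$ a triple of $k\times k$ matrices. We define a square
matrix $D(g,h)$ of size $nk$. Its rows are indexed by the pairs $(r,t)$ with
$1\leq r\leq n$ and $1\leq t\leq k$. Its columns are indexed by the triples $(i,j,c)$
with $1\leq i\leq3$, $1\leq j\leq n$ and $1\leq c\leq\pi^i_j$. Its entries are
$$D(g,h)_{(r,t),(i,j,c)}=(g_i)_{rj}\,(h_i)_{tc}.$$
This makes sense: the $\GL_n$-module $\det^k$ occurs in the tensor product of the three
modules $S_{\pi^i}\CC^n$, so all parts $\pi^i_j$ are at most $k$.

\begin{lemma}\label{lem:det}
There exist $g^0\in\SL_n(\RR)^3$ and a triple $h$ of real matrices such that
$D(g^0,h)$ is invertible.
\end{lemma}

\begin{proof}
The multiplicity of $\det^k$ is the intersection number of the Schubert classes
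attached to $\pi^1,\pi^2,\pi^3$ in the Grassmannian of $n$-planes in $\CC^{n+k}$. It is
not zero. By Kleiman's theorem, general translates of the three Schubert cells meet
transversally at some point $W$.

Put $W'=\CC^{n+k}/W$. The flag defining the $i$-th cell induces complete flags
$F^i_\bullet$ on $W$ and $F'^{\,i}_\bullet$ on $W'$. The tangent space to this cell is
$$\{\varphi\in{\rm Hom}(W,W')\mid\varphi(F^i_j)\subset F'^{\,i}_{k-\pi^i_j}\text{ for all }j\}.$$
Choose a basis $(u^i_j)$ of $W$ adapted to $F^i_\bullet$, and a basis $(\eta^i_c)$ of
$W'^*$ whose first $c$ vectors span the annihilator of $F'^{\,i}_{k-c}$ for every $c$.
The conormal space has basis $u^i_j\otimes\eta^i_c$, for $c\leq\pi^i_j$.
Transversality says that these $nk$ vectors together form a basis of $W\otimes W'^*$.

Hence the polynomial $\det D(g,h)$ is not identically zero. It is then non-zero at a
real point where the $g_i$ are invertible. Rescaling a column of each $g_i$, we may
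assume that $\det g_i=1$.
\end{proof}

We can now take the root. Let $d=\dim_\RR\FF$. For a square matrix $Y$ over $\FF$, let
$\det_\RR Y$ be the determinant of the underlying real linear map, and put
$$\delta(Y)=\big((\det\nolimits_\RR Y)^2\big)^{1/d}\geq0.$$
This function is multiplicative, and it equals $\prod_j|Y_{jj}|^2$ when $Y$ is
triangular. It is also a {\it polynomial} in the real coordinates of $Y$. For
$\FF=\RR$ or $\CC$, it is $|\det Y|^2$. For $\FF=\HH$, it is Study's determinant, the
determinant $\det_\CC Y$ of the underlying complex linear map. To see this, note that
$\det_\RR Y=|\det_\CC Y|^2$. The number $\det_\CC Y$ is real, because the map commutes
with an antilinear bijection. It is non-negative, because the group of invertible
quaternionic matrices is connected.

Fix $h$ as in Lemma~\ref{lem:det}, and set
$$s(g)=\delta(D(g,h))\qquad\text{for }g\in\SL_n(\FF)^3.$$
Being polynomial, $s$ extends to a regular function on $G^3$. It is non-negative on
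$G_0^3$, and $s(g^0)>0$. We check \eqref{eq:I}, using that the entries of $h$ are
central in $\FF$.

Multiplying each $g_i$ on the left by $x\in G_0$ multiplies $D$ on the left by
$x\otimes1_k$, and $\delta(x\otimes1_k)=\delta(x)^k=1$.

Multiplying $g_i$ on the right by $p_i\in P_0$ replaces the column $D_{(i,j,c)}$ by
$$\sum_{j'\leq j}D_{(i,j',c)}\,(p_i)_{j'j}.$$
All columns in this sum exist, since $\pi^i_{j'}\geq\pi^i_j\geq c$. So $D$ is
multiplied on the right by a triangular matrix whose diagonal contains $\pi^i_j$ copies
of each $(p_i)_{jj}$. Therefore $s$ is multiplied by the product of the three
characters \eqref{eq:char}. Thus $s\in I(\tau)$, and $\tau$ is positive.

\para
In the last two cases we use generators of $\LR(H)$. The semigroup $\LR(\SL_2)$ is
generated by the permutations of $(\varpi,\varpi,0)$, where $\varpi$ is the fundamental
weight. These are positive by Lemma~\ref{lem:pos}, which settles the spheres.

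The semigroup $\LR(\SL_3)$ is generated by the permutations of
$(\varpi_1,\varpi_2,0)$, together with $(\varpi_1,\varpi_1,\varpi_1)$ and
$(\varpi_2,\varpi_2,\varpi_2)$. This follows from the first fundamental theorem for
three vectors $x_i$ and three covectors $y_i$ subject to $y_i(x_i)=0$. By
Lemma~\ref{lem:pos}, only the last two generators need attention.

The group $G_0=E_{6(-26)}$ acts on the real Jordan algebra $J$ of Hermitian
$3\times3$ octonionic matrices (see \cite{FK}). It preserves the cubic form $\det$ and
the closed convex cone of squares, on which $\det\geq0$. We have
$V_G(\varpi_1)=J\otimes\CC$, and we may take a primitive idempotent $\epsilon$ as
highest weight vector.

Let $\ell$ be the symmetric trilinear form with $\ell(x,x,x)=\det x$. It is invariant
and non-zero, and $\ell(\epsilon,\epsilon,\cdot)=0$. For $x_i=g_i\epsilon$ with
$g_i\in G_0$, we obtain
$$6\,\ell(x_1,x_2,x_3)=\det(x_1+x_2+x_3)\geq0.$$
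So $(\varpi_1,\varpi_1,\varpi_1)$ is positive. Twisting the action on $J$ by $\theta$
gives the dual module, and the same argument applies to
$(\varpi_2,\varpi_2,\varpi_2)$. This completes the proof of Theorems~\ref{th:pos} and
\ref{th:A}.\qed

\section{Applications}

In the next two subsections $\lambda,\mu,\nu$ are partitions, and
$c^\nu_{\lambda\mu}$ is their Littlewood-Richardson coefficient.

\subsection{Application to symmetric and skew-symmetric matrices}

Let $V$ be a finite dimensional complex vector space. Each of the following algebras
decomposes as a sum $R=\bigoplus_\pi R_\pi$ of distinct irreducible modules:
\begin{itemize}
\item $R={\rm Sym}(S^2V)$ under $\GL(V)$, with $R_\pi=S_{(2\pi_1,2\pi_2,\dots)}V$;
\item $R={\rm Sym}(\bigwedge^2V)$ under $\GL(V)$, with
$R_\pi=S_{(\pi_1,\pi_1,\pi_2,\pi_2,\dots)}V$;
\item $R={\rm Sym}(J\otimes\CC)$ under $E_6\times\CC^*$, with $\pi$ of length at most
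three.
\end{itemize}
In each case $R_\pi$ has degree the size of $\pi$.

\bigskip\noindent{\bf Rule.} {\it The product $R_\lambda\cdot R_\mu$ is the sum of the
$R_\nu$ such that $c^\nu_{\lambda\mu}\neq0$. Consequently, if $I_\pi$ is the ideal
generated by $R_\pi$, then
$$I_\lambda I_\mu=\sum_{c^\nu_{\lambda\mu}\neq0}I_\nu.$$}

\begin{proof}
Assume first that $\dim V$ is even in the second case. The hypersurface on which the
determinant, or the Pfaffian, equals $1$ is $\SL_n/\SO_n$, $\SL_{2n}/\Sp_{2n}$ or
$E_6/F_4$. Restriction to it is injective on each homogeneous component of $R$, and
maps $R_\pi$ onto $E(\pi)$. So the rule is Theorem~\ref{th:A}.

If $\dim V$ is odd, choose a surjection $V'\to V$ with $\dim V'$ even. It induces a
morphism of algebras which maps each Schur module of $V'$ onto that of $V$. The rule
for $V'$ then gives the rule for $V$.
\end{proof}

Graham and Hunziker asked whether every $R_\nu$ that occurs in
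$R_\lambda\otimes R_\mu$ lies in $R_\lambda\cdot R_\mu$. For these three algebras the
answer is yes: such an occurrence forces $c^\nu_{\lambda\mu}\neq0$, by
Proposition~\ref{prop:asymp} and Theorem~\ref{th:KT}.

\subsection{Application to zonal polynomials}

Let $g^\nu_{\lambda\mu}(\alpha)=\langle J_\lambda J_\mu,J_\nu\rangle$, where the
$J_\pi$ are the Jack symmetric functions with parameter $\alpha$. The spherical
functions of $\SL_n/\SO_n$, $\SL_{2n}/\Sp_{2n}$ and $E_6/F_4$ are positive multiples of
Jack polynomials, with $\alpha=2$, $1/2$ and $1/4$ respectively. The structure
constants of normalized spherical functions are squared norms. They are non-zero
exactly when the corresponding module occurs in the product (see \cite{Ru} and
\cite[Section~3]{BG}). Taking $n$ large, we get the following.

\bigskip\noindent{\bf Rule.} {\it For $\alpha=2$ and for $\alpha=1/2$, the number
$g^\nu_{\lambda\mu}(\alpha)$ is positive if $c^\nu_{\lambda\mu}\neq0$, and is zero
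otherwise. The same holds for $\alpha=1/4$ when the partitions have at most three
parts.}
\bigskip

Stanley's positivity conjecture predicts this for every $\alpha>0$. Our argument needs
a symmetric space, and does not prove that conjecture.

\subsection{Application to the Cayley plane}

Bravi and Gandini also state a version of their conjecture for all reductive spherical
subgroups of simple groups whose spherical roots are of type A
\cite[Conjecture~1.1]{BG}. They derive it from the statement of Theorem~\ref{th:A},
for every pair except $F_4/\Spin_9$. We do not revisit that derivation. The
exceptional pair has restricted root system $BC_1$, and our method applies to it
directly. Its spherical functions are Jacobi polynomials, so it can also be approached
through Gasper's work \cite{Ga}.

Here $\Lambda^+=\NN\omega$, where $V_G(\omega)$ has dimension $26$.

\bigskip\noindent{\bf Rule.} {\it For $X=F_4/\Spin_9$, the product
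$E(l\omega)\cdot E(m\omega)$ is the sum of the $E(n\omega)$ with
$|l-m|\leq n\leq l+m$.}

\begin{proof}
The inequalities are necessary by Lemmas~\ref{lem:period} and \ref{lem:git}. The
semigroup that they define is generated by $(1,1,1)$ and the permutations of
$(1,1,0)$. By Lemma~\ref{lem:pos}, it suffices to show that $(\omega,\omega,\omega)$ is
positive.

The invariant cubic form on $V_G(\omega)$ gives a non-zero
$s\in I(\omega,\omega,\omega)$. Take $w$ as in the proof of Lemma~\ref{lem:pos}, and
put $\psi(x)=s(1,w,\exp(x)w)$ for $x\in\mathfrak n_0=\RR^8\oplus\RR^7$. By the Bruhat
decomposition and \eqref{eq:I}, the values of $s$ on a dense subset of $G_0^3$ are
positive multiples of values of $\psi$.

Equation~\eqref{eq:I} also shows that the polynomial $\psi$ is invariant under
$M_0=\Spin(7)$, and that $\psi(\Ad(a)x)=\omega(a)\psi(x)$ for $a\in A_0$. The group
$A_0$ acts on $\RR^8$ by $\omega^{1/2}$ and on $\RR^7$ by $\omega$. So $\psi$ is the sum
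of an invariant quadratic form on $\RR^8$ and an invariant linear form on $\RR^7$. The
first is a multiple of the squared norm, and the second is zero. Hence a non-zero
multiple of $s$ is non-negative.
\end{proof}

\section{Arbitrary symmetric varieties}

We now drop the assumption on $\Phi_X$. We prove Theorem~\ref{th:B}, and close with
examples.

\subsection{The norm of an invariant}

Squares only reach triples divisible by two. To reach the other classes of the
lattice, we start from weights that need not be spherical, and use a sum of squares.

\begin{lemma}\label{lem:norm}
If $(\chi_1,\chi_2,\chi_3)\in\LR(G)$, then
$\tau=(\Nm(\chi_1),\Nm(\chi_2),\Nm(\chi_3))$ lies in $(\Lambda^+)^3$ and is positive.
\end{lemma}

\begin{proof}
Let $\ell$ be a non-zero invariant form on
$V_G(\chi_1)\otimes V_G(\chi_2)\otimes V_G(\chi_3)$. The space $W_i=V_G(\chi_i)^{N_0}$
contains the highest weight vector. It is an irreducible module for the centralizer of
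$A$, which is a Levi subgroup of $P$. Hence $A_0$ acts on $W_i$ by the positive scalar
$\chi_i$, while $M_0$ acts by unitary operators.

For $g\in G_0^3$, let $s(g)$ be the squared norm of the linear form $\ell\circ g$
restricted to $W_1\otimes W_2\otimes W_3$. In terms of an orthonormal basis $(w_j)$ of
this space,
$$s(g)=\sum_j|\ell(gw_j)|^2.$$
This function extends regularly to $G^3$. It is non-zero, because the
$G_0^3$-translates of the product of the highest weight vectors span the tensor product.

It is invariant on the left under $G_0$, and on the right under $(M_0N_0)^3$. Under
$A_0^3$ it transforms by $\prod_i\chi_i(a_i)^2=\prod_i\Nm(\chi_i)(a_i)$. So it
satisfies \eqref{eq:I} for $\tau$. In particular it is a non-zero section of weight
$\tau$ on $(G/B)^3$, which forces the $\Nm(\chi_i)$ to be dominant.
\end{proof}

\subsection{Proof of Theorem~\ref{th:B}}

The first assertion follows from Lemmas~\ref{lem:norm} and \ref{lem:pos}. The inclusion
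$\cS\subset\Sigma$ follows from Lemma~\ref{lem:period} and
Proposition~\ref{prop:asymp}.

Let $\cN\subset\cS$ be the image of $\LR(G)$ under $\Nm$. The semigroup $\LR(G)$ is
finitely generated, by a theorem of Brion and Knop (see \cite{El}). So the same is true
of $\cN$.

\begin{lemma}\label{lem:group}
Every $\tau\in\Sigma$ lies in the group generated by $\cN$, and has a positive
multiple in $\cN$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:asymp}, $n\tau\in\LR(G)$ for some $n>0$. The map $\Nm$ is
multiplication by $2$ on $\Lambda$. Hence $2n\tau\in\cN$.

Let $Q$ be the root lattice of $G$ and $\Gamma$ the group generated by $\LR(G)$. Cartan
components show that $\Gamma$ contains $(\chi,\chi',(\chi+\chi')^*)$ for all weights
$\chi,\chi'$, where $*$ is extended linearly. Let $\rho$ be the sum of the fundamental
weights. For a simple root $\alpha$, the module $V_G(2\rho-\alpha)$ occurs in
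$V_G(\rho)\otimes V_G(\rho)$. So $\Gamma$ contains $\{0\}\times\{0\}\times Q$. Since
$\chi+\chi^*\in Q$ for all $\chi$, it follows that $\Gamma$ contains every triple with
sum in $Q$.

Now $Q_X=\Nm(Q)$. Choose $\beta\in Q$ with $\Nm(\beta)=|\tau|$, and weights
$\chi_1,\chi_2$ with $\Nm(\chi_i)=\lambda_i$. Then
$(\chi_1,\chi_2,\beta-\chi_1-\chi_2)$ lies in $\Gamma$, and its image is $\tau$.
\end{proof}

We finish with a standard argument on semigroups. Let $\sigma_1,\dots,\sigma_m$
generate $\cN$. Let $F$ be the finite set of points of $\sum_j[0,1]\sigma_j$ that lie in
the group generated by $\cN$. By Lemma~\ref{lem:group}, $\Sigma\subset\cN+F$.

Each element of $F$ is an integral combination of the $\sigma_j$. So for a large
integer $p$, the triple $\tau_0=p\sum_j\sigma_j$ satisfies $\tau_0+F\subset\cN$. Then
$\tau_0+\Sigma\subset\cN\subset\cS$.\qed

\subsection{Examples}

\para
Suppose that $G_0$ is split. Then $\Nm(\chi)=2\chi$ and $Q_X=2Q$.
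Theorem~\ref{th:B} gives
$$V_G(\nu)\subset V_G(\lambda)\otimes V_G(\mu)\quad\Longrightarrow\quad
E(2\nu)\subset E(2\lambda)\cdot E(2\mu).$$
In particular the PRV components, and the further components found in \cite{MPR},
occur in the products of $\CC[X]$.

If $G$ has the saturation property, the inclusion $\cS\subset\Sigma$ gives the converse.
This yields the complete multiplication rule for the split symmetric varieties of
$\Spin_8$ by \cite{KKM}, and of $\Spin_{10}$ and $\Spin_{12}$ by \cite{Ki}. Granting the
recent preprint \cite{OAI}, which establishes saturation for all $\Spin_{2n}$, the same
holds for every $\SO_{2n}/(\SO_n\times\SO_n)$. None of our theorems uses that preprint.

\para\label{sec:B2}
We compare two varieties with restricted root system $B_2$. Let $\varpi$ be the highest
weight of the module $\CC^5$ of $H=\Spin_5$, and $\tau=(\varpi,\varpi,\varpi)$. Then
$\tau\notin\LR(H)$.

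For $X=\SO_5/(\SO_2\times\SO_3)$, the module $E(\varpi)$ is the space of traceless
symmetric matrices. Its $K$-fixed vector is $e={\rm diag}(3,3,-2,-2,-2)$. The invariant
form ${\rm tr}(xyz)$ takes the value $30$ at $(e,e,e)$. So $\tau\in\cS$, and
Theorem~\ref{th:A} does not extend to this type. In particular $\tau\in\Sigma$.

For the group $X=\Spin_5$, we have $\cS=\LR(H)$, and $\Sigma$ is the same as before. So
$\tau\in\Sigma\setminus\cS$. Thus $\cS$ is not determined by $\Phi_X$, and the
translation by $\tau_0$ cannot be removed from Theorem~\ref{th:B}.

\end{document}
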